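\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RP}{\R{\mathbb P}}
\newcommand{\E}{{\mathbf E}\,}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ncal}{{\mathcal N}}
\newcommand{\vcal}{{\mathcal V}}
\newcommand{\lcal}{{\mathcal L}}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

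\begin{document}

\title[Universality for Real Zeros]
{The Exact Condition for Universality of Correlations between Real Zeros of Random Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bleher and Di proved that the correlations between real zeros of SO(2) random polynomials have a universal scaling limit when the law of the coefficients is regular and has all moments. We show that universality holds {\it if and only if} this law is centered and belongs to the domain of attraction of the normal law. The same condition, with no regularity, gives universality for systems of $p$ equations in $d$ variables, for all $p\le d$. It also gives the Gaussian asymptotics of the mean and the variance of the volume of the zero set, and a central limit theorem. In particular, a square Kostlan--Shub--Smale system of degree $n$ with random signs has on average $(1+o(1))n^{d/2}$ real solutions. In one variable the correlation functions converge pointwise if, in addition, some power of the characteristic function is integrable.
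\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Zeros of Gaussian random polynomials can be studied through exact formulae. The problem of universality is to decide for which other laws of the coefficients these formulae remain true as the degree goes to infinity. We study it for the homogeneous polynomial
\begin{equation}\label{poly}
f_n(x)=\sum_{|k|=n}\binom nk^{1/2}c_kx^k,\qquad x=(x_0,\dots,x_d),\qquad \binom nk=\frac{n!}{k_0!\cdots k_d!},
\end{equation}
where the $c_k$ are independent copies of a real random variable $c$. For $d=1$ this is the SO(2), or elliptic, ensemble. Take $p\le d$ independent copies of $f_n$, and let $\ncal_n$ be the $(d-p)$-dimensional volume of their common zero set in $\RP^d$. For $p=d$ it is the number of real solutions.

When $c$ is a standard Gaussian variable, the following facts are known.
\begin{enumerate}
\item The mean is given exactly by
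\begin{equation}\label{Gmean}
\E\ncal_n=n^{p/2}\Vol(\RP^{d-p}),\qquad \Vol(\RP^0)=1,
\end{equation}
see \cite{Kos}, \cite{ShSm}.
\item There is a constant $v_{dp}>0$ such that
\begin{equation}\label{Gvar}
\Var\ncal_n\sim v_{dp}\,n^{p-d/2},
\end{equation}
see \cite{LP}. For central limit theorems see \cite{Da}, \cite{AADL}.
\item The correlations between zeros have a limit on the scale $n^{-1/2}$, see \cite{BD1}, \cite{BSZ}.
\end{enumerate}

Bleher and Di \cite{BD2} treated non-Gaussian coefficients. For $d=1$ they proved that the correlation functions converge pointwise to the Gaussian limit away from the origin, if $c$ has all moments and its characteristic function decays like a power. They stated multivariate analogues under the same hypotheses. Tao and Vu \cite{TV} obtained weak convergence for $d=1$, with a rate, for all centered laws with $2+\ep$ moments; see also \cite{NV}. Flasche and Kabluchko \cite{FK} assumed only a finite variance, and found the mean number of zeros in intervals away from the origin. They remarked that their proof should extend to the domain of attraction of the normal law, which is the setting of \cite{IM} for Kac polynomials, and that they believed the moment assumption to be nearly optimal. Aguirre and Nguyen \cite{AN} recently proved a central limit theorem for Weyl polynomials with symmetric subgaussian coefficients. The elliptic case, with subgaussian coefficients, is part of their Conjecture 1.2.

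In several variables, universality is known for the mean volume of nodal hypersurfaces in some other ensembles \cite{APP}, \cite{KSW}, and for the macroscopic distribution of complex zeros; see \cite{Ba} and references there. We know of no earlier result on (\ref{Gmean}) or on local correlations for systems with discrete coefficients, and of no necessary condition for local universality.

Put $Q(t)=\E\min(1,c^2/t^2)$. Our hypothesis is
\begin{equation}\label{G}
\Prob(c=0)<1,\qquad t^2Q(t)\ \text{is slowly varying as } t\to\infty,\qquad \E c=0. \tag{G}
\end{equation}
It says that $c$ is centered and lies in the domain of attraction of the normal law \cite{IL}. Every law with mean zero and variance one satisfies it.

Section \ref{weights} contains the basic estimates. In sections \ref{corr}--\ref{corrproof} we prove that (\ref{G}) implies universality of all correlations, for all $d$ and $p$, down to the scale $n^{-1/2}$ from the exceptional points. In sections \ref{total}--\ref{totalproof} we extend (\ref{Gmean}), as an asymptotic formula, (\ref{Gvar}) and the central limit theorem to all laws satisfying (\ref{G}). This settles the elliptic case of the conjecture in \cite{AN}. Sections \ref{one}--\ref{convproof} concern $d=1$. There we prove the pointwise theorem of \cite{BD2} without higher moments, and we show that (\ref{G}) is necessary. Section \ref{conclusion} treats complex coefficients and lists what remains open.

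\section{Rescaled Polynomials and Their Weights}\label{weights}

We assume (\ref{G}) until the end of section \ref{pointproof}, except in Theorem \ref{converse}. The letters $C,\ka$ denote positive constants which may change from line to line. They may depend on $d$, on the law of $c$ and on parameters declared fixed, but not on $n$ or on the reference point. The degree $n$ is always large, and $\|\cdot\|_s$ is the $L^s$ norm of a random variable.

Take a reference point $x$ on the unit sphere $S^d$, and identify $x^\perp$ with $\R^d$ by an orthonormal frame. A point $y\in\C^d$ is then also a vector $(y_0,\dots,y_d)$ with $\sum x_iy_i=0$. Define
\[
N=N(x)=\frac1{\sqrt n}\prod_{i=0}^d(1+\sqrt n\,|x_i|),\qquad
\rho_k=\rho_k(x)=\Big[\sum_{i=0}^d(\sqrt{k_i}-\sqrt n\,|x_i|)^2\Big]^{1/2}.
\]
The number $N\ge1$ measures how many coefficients matter near $x$. Let $\vcal$ be the set of {\it vertices}, the points of $S^d$ with only one nonzero coordinate. Then
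\begin{equation}\label{Ndist}
N(x)\ge\ka\sqrt n\,\dist(x,\vcal).
\end{equation}
The weights
\[
\mu_k(y)=\sqrt N\,\binom nk^{1/2}\Big(x+\frac y{\sqrt n}\Big)^k
\]
satisfy
\begin{equation}\label{cov}
\frac1N\sum_k\mu_k(y)\mu_k(y')=\Big(1+\frac{y\cdot y'}n\Big)^n .
\end{equation}
Let $\la(y)$ be the second largest of the numbers $\la_i=|\sqrt n\,x_i+y_i|^2$.

\begin{lem}\label{wt}
Fix $R$. For all $x\in S^d$ and all complex $y$ with $|y|\le R$, the following hold.

{\rm(a)} $|\mu_k(y)|\le Ce^{-\rho_k^2/4}$, and $\#\{k:\rho_k\le r\}\le CN(1+r)^{2d}$ for all $r\ge0$.

{\rm(b)} If $\la(y)\ge1$ and $C\le t\le\sqrt n$, then there is $k$ such that
\[
t\le-\ln|\mu_k(y)|\le t+C\ln\big(1+t/\sqrt{\la(y)}\big).
\]
\end{lem}

The proof is in the Appendix. Let $\f$ be the characteristic function of $c$. We use two classical consequences of (\ref{G}), see \cite[\S2.6]{IL} and \cite[Theorem 1.5.6]{BGT}:
\begin{equation}\label{potter}
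1-\f(s)\sim\tfrac12Q(1/|s|)\quad(s\to0),\qquad Q(tb)\le Ct^{-3/2}Q(b)\quad(t,b\ge1).
\end{equation}
Put $B=\min\{t\ge1:NQ(t)\le1\}$. Then $\ka\le NQ(B)\le1$ and $B\le CN^{2/3}$. As $N\to\infty$ we have $B\to\infty$, and eventually $NQ(B)=1$. Hence, for some constant $s_0\in(0,1)$,
\begin{align}
N|1-\f(s/B)|&\le C|s|^{3/2}, && |s|\le1,\label{f1}\\
|\f(s/B)|&\le e^{-\ka|s|/N}, && 1\le|s|\le s_0B,\label{f2}\\
N(1-\f(s/B))&\to s^2/2 && \text{locally uniformly as } N\to\infty.\label{f3}
\end{align}
The rescaled polynomial is
\[
F(y)=\frac{\sqrt N}B\,f_n\Big(x+\frac y{\sqrt n}\Big)=\frac1B\sum_k\mu_k(y)c_k .
\]
It has degree at most $n$ in $y$. The $p$ copies of $f_n$ give a map $\vec F=(F_1,\dots,F_p)$.

\begin{lem}\label{lin}
Let $S=B^{-1}\sum w_kc_k$, where the $w_k$ are real and $|w_k|\le Ae^{-\rho_k^2/8}$. Then $\E|S|\le CA$. If $A$ is fixed and $N\to\infty$, then
\[
\E e^{iS}-\exp\Big(-\frac1{2N}\sum w_k^2\Big)\to0 .
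\]
\end{lem}

\begin{proof}
For the first claim take $A=1$. By (\ref{f1}) and Lemma \ref{wt}(a), $|1-\E e^{isS}|\le C|s|^{3/2}$ for $|s|\le1$. Now use
$\E|S|=\frac2\pi\int_0^\infty(1-\E\cos sS)s^{-2}ds$.
In the second claim, the indices with $\rho_k>r$ change each of the two terms by $O(e^{-\ka r^2})$. For fixed $r$ there are $O(N)$ other indices, and (\ref{f3}) applies to them.
\end{proof}

Lemmas \ref{wt}(a) and \ref{lin}, with the mean value inequality for holomorphic functions, give for fixed $R$
\begin{equation}\label{sup}
\E\sup_{y\in\C^d,\,|y|\le R}\Big|\frac1B\sum_{\rho_k\ge r}\mu_k(y)c_k\Big|\le Ce^{-r^2/8},\qquad r\ge0 .
\end{equation}
The same bound holds for derivatives of any fixed order, and for the sum over any subset of these indices.

We also need to know that $F(y)$ is seldom small. The next lemma is proved in the Appendix.

\begin{lem}\label{small}
Fix $R$ and $A$, and let $|y|\le R$.

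{\rm(a)} If $y\in\C^d$ and $\la(y)\ge1$, then $\Prob(|F(y)|\le e^{-t})\le Ce^{-\ka\sqrt t}$ for $0\le t\le\sqrt n$.

{\rm(b)} If $y\in\R^d$ and $N\ge n^{1/8}$, then $\Prob(|F(y)|\le\ep)\le C\ep$ for $\ep\ge n^{-A}$.
\end{lem}

\section{Universality of Correlations in Any Dimension}\label{corr}

If $c$ has atoms, the system is degenerate with positive probability, so we must say what is counted. A zero of a smooth map is {\it regular} if the differential there is onto. For a map $H:\R^d\to\R^p$, let $Z[H]$ be the $(d-p)$-dimensional volume measure on the set of its regular zeros. When $d=1$ we count instead all real zeros with their multiplicities, and put $Z[0]=0$. The same conventions define $\ncal_n$.

The scaled $m$-point correlation measure at $x$ is
\[
K_{nm}^x=\E Z[\vec F]^{\otimes m}.
\]
Off the diagonals its density, if it exists, is the usual correlation function. Let $\vec G$ consist of $p$ independent copies of the entire function
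\[
G(y)=\sum_{k\in{\mathbb Z}_+^d}\frac{g_k}{\sqrt{k!}}\,y^k,\qquad \E G(y)G(y')=e^{y\cdot y'},
\]
where the $g_k$ are independent standard Gaussian variables. Put $K_m=\E Z[\vec G]^{\otimes m}$.

\begin{theo}\label{main}
Assume {\rm(\ref{G})}, and let $1\le p\le d$. If $x^{(n)}\in S^d$ and
\begin{equation}\label{range}
\sqrt n\,\dist(x^{(n)},\vcal)\to\infty,
\end{equation}
then for every $m\ge1$ and every continuous compactly supported function $\chi$ on $(\R^d)^m$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\int\chi\,dK_{nm}^{x^{(n)}}=\int\chi\,dK_m .
\end{equation}
\end{theo}

\begin{rem}
Condition (\ref{range}) cannot be weakened. Let $p=d$, and let $c$ be uniform on $\{-1,0,1\}$. Each vertex is then a regular zero with probability at least $3^{-d(d+1)}$. If (\ref{range}) fails, then along a subsequence $K_{n1}^{x^{(n)}}$ has an atom of at least this mass in a fixed ball, while $K_1$ has no atoms.
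\end{rem}

As in \cite{IKM} and \cite{FK}, we combine a functional limit theorem with uniform integrability of the number of zeros. In one variable the latter rests on Jensen's formula. For systems, an upper bound on the functions and a lower bound at one point do not control the number of common zeros. The following estimate replaces Jensen's formula.

For a complex affine subspace $L\subset\C^d$ of dimension $q\le p$, let $\nu(L,R)$ be the number of regular zeros of $(F_1,\dots,F_q)|_L$ with $|y|<R$. For $d=1$ we again count all zeros with multiplicity.

\begin{prop}\label{moments}
Assume {\rm(\ref{G})}, and fix $R$ and $s\ge1$. Then $\|\nu(L,R)\|_s\le C$ for all $L$ and all $x\in S^d$, including the vertices.
\end{prop}

\section{Proof of Proposition \ref{moments} and Theorem \ref{main}}\label{corrproof}

We will impose the equations one at a time and use the Poincar\'e--Lelong formula, as is customary for complex zeros (see, e.g., \cite{SZ}). The obstacle is that $\ln|F(y)|$ need not be integrable. We overcome it by a deterministic lemma, proved by an iteration of De Giorgi's type.

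\begin{lem}\label{curve}
Let $V\subset\C^d$ be an algebraic curve and $P$ a polynomial. Suppose that for almost every $w\in\C$ the equation $P=w$ has at most $D$ solutions on $V$, where $D\ge1$. Let $S$ be a compact set, $S_0$ its open $1$-neighborhood, and $t\in\R$. There are absolute constants $\ka,C$ such that if
\[
a=\Area\big(V\cap S_0\cap\{|P|<e^{-t}\}\big)\le\ka,
\]
then
\[
\int_{V\cap S}(-\ln|P|-t)_+\,dA\le CDa .
\]
\end{lem}

\begin{proof}
A complex curve is a minimal surface. The Sobolev inequality of Michael and Simon \cite{MS} therefore gives
\[
\|h\|_{L^2(V)}\le C_0\|\nabla h\|_{L^1(V)}
\]
for compactly supported Lipschitz functions $h$, with an absolute constant $C_0$. The finitely many singular points can be cut out, since the area of $V$ in an $\ep$-ball is $O(\ep^2)$.

Put $u=-\ln|P|$ and $H=32\pi C_0^2D$. Let $S_j$ be the open $2^{-j}$-neighborhood of $S$, and let $a_j$ be the area of $V\cap S_j\cap\{u>t+jH\}$. Consider $v=\min(1,(u-t-jH)_+/H)$. The change of variable $w=P(y)$ gives
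\[
\int_V|\nabla v|^2dA\le\frac D{H^2}\int_{e^{-H}<|w|e^{t+jH}<1}\frac{dA(w)}{|w|^2}=\frac{2\pi D}H=\frac1{16C_0^2}.
\]
Multiply $v$ by a $2^{j+1}$-Lipschitz cutoff which equals $1$ on $S_{j+1}$ and $0$ outside $S_j$. The Sobolev and Cauchy--Schwarz inequalities yield
\[
a_{j+1}^{1/2}\le\tfrac14a_j^{1/2}+2^{j+1}C_0a_j .
\]
If $a^{1/2}\le1/(8C_0)$, then $a_j\le4^{-j}a$ by induction. The integral in question is at most $H\sum_ja_j\le2Ha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moments}]
We first find a shell on which Lemma \ref{small}(a) applies. Let $|x_0|$ be the largest of the $|x_i|$. If $|y|\le R+11d$ and $\la(y)<1$, then $\la_i<1$ for all $i\ge1$, because $\la_0$ is large. Two such points differ by at most $2$ in each coordinate $i\ge1$. They differ by at most $2d$ in the coordinate $0$, since $\sum x_iy_i=0$. So they are within $4d$ of each other. Consequently, for $R'=R$ or for $R'=R+8d$,
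\[
\la(y)\ge1\qquad\text{whenever }R'\le|y|\le R'+3d .
\]

Put $R_q=R'+3(p-q)$. We prove by induction on $q=\dim L$ that $\|\nu(L,R_q)\|_s\le C$. For $q=0$ we have $\nu\le1$.

Let $q\ge1$, and let $V$ be the closure of the set of regular zeros of $(F_1,\dots,F_{q-1})|_L$; for $q=1$ this means $V=L$. It is an algebraic curve, possibly empty, and taking the closure adds only finitely many points. Let $\mathcal A$ be its area in the ball $|y|<R_{q-1}$. If $\zeta_1,\dots,\zeta_q$ are orthonormal coordinates on $L$, the area form of $V$ is $\sum_i\zeta_i^*dA$. Hence
\[
\mathcal A=\sum_{i=1}^q\int_\C\nu\big(L\cap\{\zeta_i=w\},R_{q-1}\big)\,dA(w).
\]
Only a disk of radius $R_{q-1}$ contributes to each integral. By induction and Minkowski's inequality, $\|\mathcal A\|_s\le C$.

The polynomial $P=F_q$ is independent of $V$. By B\'ezout's theorem, the hypothesis of Lemma \ref{curve} on the equation $P=w$ holds with $D=n^d$. Take $S=\{R_q+1\le|y|\le R_q+2\}$ and $t=\sqrt n$. By Lemma \ref{small}(a), the area $a$ of Lemma \ref{curve} satisfies
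\[
\E a\le Ce^{-\ka n^{1/4}}\,\E\mathcal A .
\]
The event $a>n^{-d}$ thus has probability smaller than any power of $n$. Since $\nu\le n^d$, it contributes $o(1)$ to $\|\nu\|_s$.

Suppose that $a\le n^{-d}$. Then Lemma \ref{curve} gives
\begin{equation}\label{deep}
\int_{V\cap S}(-\ln|P|-\sqrt n)_+\,dA\le C .
\end{equation}
An irreducible component of $V$ is connected and unbounded. If it enters the ball $|y|<R_q+2$, it meets $S$ in positive area, and by (\ref{deep}) $P$ does not vanish identically on it.

Take a smooth radial $\chi\ge0$, equal to $1$ for $|y|\le R_q+1$ and supported in $|y|<R_q+2$. Its Laplacian along $V$ is bounded in terms of its second derivatives in $\C^d$, and vanishes outside $S$. The Poincar\'e--Lelong formula on $V$ and (\ref{deep}) give
\[
\nu(L,R_q)\le\frac1{2\pi}\int_V\ln|P|\;\Delta_V\chi\,dA
\le C+C\int_{V\cap S}\big|\ln\max(|P|,e^{-\sqrt n})\big|\,dA .
\]
By (\ref{sup}) and Lemma \ref{small}(a), the last integrand has bounded $L^s$ norm at each point of $S$. Given $V$, the integral therefore has conditional $L^s$ norm at most $C\mathcal A$. This completes the induction.
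\end{proof}

We will use Crofton's formula in the form
\begin{equation}\label{crofton}
\int\chi\,dZ[\vec F]=\int\Big(\sum_{y}\chi(y)\Big)dL .
\end{equation}
Here $dL$ is the suitably normalized invariant measure on real affine $p$-planes, and the sum is over the regular zeros of $\vec F|_L$, with our usual convention if $d=1$. For $p=d$ there is only one plane. The planes meeting a given ball form a set of finite measure.

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{Ndist}), $N\to\infty$. By (\ref{sup}) with $r=0$ and Montel's theorem, $\vec F$ is tight in the space of entire maps. Lemma \ref{lin} and (\ref{cov}) identify the limit, so $\vec F\to\vec G$ in law.

By Bulinskaya's lemma \cite{AW}, almost surely all real zeros of $\vec G$ are regular. By the implicit function theorem, $H\mapsto Z[H]$ is continuous at such a map, for the vague topology on measures. Hence $\int\chi\,dZ[\vec F]^{\otimes m}$ converges in law to $\int\chi\,dZ[\vec G]^{\otimes m}$.

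By (\ref{crofton}), Proposition \ref{moments} and Minkowski's inequality, the $Z[\vec F]$-measure of a fixed ball is bounded in every $L^s$. So the expectations converge as well.
\end{proof}

\section{The Total Number of Real Zeros}\label{total}

Theorem \ref{main} concerns a window of size $n^{-1/2}$. The next result concerns the whole projective space.

\begin{theo}\label{global}
Assume {\rm(\ref{G})}, and let $1\le p\le d$. Then, as $n\to\infty$,
\[
\E\ncal_n\sim n^{p/2}\Vol(\RP^{d-p}),\qquad \Var\ncal_n\sim v_{dp}\,n^{p-d/2},
\]
where $v_{dp}$ is the Gaussian constant in {\rm(\ref{Gvar})}. Moreover,
\[
\frac{\ncal_n-\E\ncal_n}{\sqrt{\Var\ncal_n}}
\]
converges in law to a standard Gaussian variable.
\end{theo}

\begin{rem}
For $d=1$ the multiplicity of the zero at infinity has bounded moments. So the theorem also holds for the number of zeros of $\sum\binom nk^{1/2}c_kt^k$ on $\R$.
\end{rem}

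The proof uses that the zeros near $x$ depend essentially on the coefficients with small $\rho_k(x)$. Localization of this kind, with a homotopy argument for the stability of zeros, is the method of \cite{AN} for Weyl polynomials. There it rests on small ball estimates for the function together with its derivative. We will need such estimates only for the values.

\section{Proof of Theorem \ref{global}}\label{totalproof}

Fix a smooth radial function $\chi\ge0$, supported in the unit ball of $\R^d$, with integral $1$. Put
\[
T(x)=\int\chi\,dZ[\vec F],
\]
where $\vec F$ is rescaled at $x$. This does not depend on the frame or on the sign of $x$. It is bounded in every $L^s$, uniformly in $x$.

The orthogonal group acts transitively on the pairs formed by a point of $\RP^d$ and a tangent $(d-p)$-plane. Fubini's theorem therefore gives
\begin{equation}\label{avg}
\int_{\RP^d}T(x)\,dx=\ga_n\ncal_n
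\end{equation}
with a nonrandom $\ga_n$. On the support of $\chi$ the chart multiplies lengths by $\sqrt n\,(1+o(1))$, so $\ga_n\sim n^{(d-p)/2}n^{-d/2}=n^{-p/2}$.

By Theorem \ref{main} and bounded convergence, $n^{-p/2}\E\ncal_n$ has a limit which does not depend on the law of $c$. Its value is given by (\ref{Gmean}). This proves the first claim.

Let $\Omega_n=\{x\in\RP^d:N(x)\ge n^{1/8}\}$. By (\ref{Ndist}) its complement has volume $O(n^{-3d/8})$, so
\begin{equation}\label{outside}
n^{d/4}\Big\|\int_{\RP^d\setminus\Omega_n}T(x)\,dx\Big\|_2\to0 .
\end{equation}
Let $T_r(x)$ be the conditional expectation of $T(x)$ given the coefficients, in all $p$ polynomials, with $\rho_k(x)\le r$.

\begin{lem}\label{local}
For $x\in\Omega_n$ and $r\ge0$, we have $\|T(x)-T_r(x)\|_2\le C(e^{-\ka r^2}+n^{-d})$.
\end{lem}

\begin{proof}
Replace the coefficients with $\rho_k>r$ by independent copies. This gives $\vec F^*$ and $T^*$, and $\|T-T_r\|_2\le\|T-T^*\|_2$. By (\ref{crofton}) it suffices to bound $\|T_L-T_L^*\|_2$ uniformly in the real $p$-plane $L$, where $T_L$ is the inner sum in (\ref{crofton}).

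Put $\ep=\max(e^{-r^2/32},n^{-4d(d+1)})$ and $H=\ep^{-1/(p+1)}$. We may assume that $\ep$ is small. Consider the following conditions, with norms taken on the real ball $|y|\le4$:
\begin{enumerate}
\item[(i)] $\|\vec F\|_{C^2}\le H$;
\item[(ii)] $\|\vec F-\vec F^*\|_{C^1}\le\ep^3$;
\item[(iii)] if $y\in L$, $|y|\le3$ and $|\vec F(y)|\le\ep^2$, then $|D\vec F(y)v|>\ep$ for every unit vector $v$ parallel to $L$.
\end{enumerate}
By (\ref{sup}), conditions (i) and (ii) fail with probability at most $C/H+C\ep$.

Suppose that (i) holds and (iii) fails for some $y,v$. By Taylor's formula, $|\vec F|\le CH\ep^2$ at all points $y+tv+w\in L$ with $|t|\le\ep$, $w\perp v$, $|w|\le\ep^2$. These points fill a $p$-dimensional volume at least $\ka\ep^{2p-1}$. On the other hand, by Lemma \ref{small}(b) and the independence of the $F_j$, the expected volume of
\[
\{y\in L:\ |y|\le4,\ |\vec F(y)|\le CH\ep^2\}
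\]
is at most $C(H\ep^2)^p$. So this case has probability at most $CH^p\ep=C/H$.

Now suppose that (i)--(iii) hold. For $0\le t\le1$, every zero of $\vec F+t(\vec F^*-\vec F)$ in $L\cap\{|y|\le3\}$ is regular on $L$, and the inverse differential there has norm at most $2/\ep$. As $t$ varies, these zeros move along disjoint smooth paths with speed at most $2\ep^2$. Hence $|T_L-T_L^*|\le C\ep^2\nu(L_\C,2)$, where $L_\C$ is the complexification of $L$.

On the exceptional event we use H\"older's inequality and the $L^4$ bound of Proposition \ref{moments}. Altogether $\|T_L-T_L^*\|_2\le CH^{-1/4}$, which proves the lemma.
\end{proof}

Define $\Delta(x,x')=\sqrt n\,[\sum_i(|x_i|-|x_i'|)^2]^{1/2}$. Then
\[
|\rho_k(x)-\rho_k(x')|\le\Delta(x,x')\le\rho_k(x)+\rho_k(x').
\]
So $T_r(x)$ and $T_r(x')$ depend on disjoint sets of coefficients if $\Delta>2r$. The set $\{x':\Delta(x,x')\le r\}$ is covered by $2^d$ balls of radius $Crn^{-1/2}$, centered at the coordinate reflections of $x$.

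Let $x,x'\in\Omega_n$. Approximating $T$ by $T_{\Delta/3}$ and by $T_{\max(r,\Delta/3)}$ respectively, we get from Lemma \ref{local}
\begin{align}
|\Cov(T(x),T(x'))|&\le C(e^{-\ka\Delta^2}+n^{-d}),\label{c1}\\
|\Cov(T(x)-T_r(x),T(x')-T_r(x'))|&\le C(e^{-\ka(r^2+\Delta^2)}+n^{-d}).\label{c2}
\end{align}
Put
\[
Y_n=n^{d/4}\int_{\RP^d}(T-\E T)\,dx,\qquad Y_{nr}=n^{d/4}\int_{\Omega_n}(T_r-\E T_r)\,dx .
\]

{\it The variance.} Take sequences $x,x'\in\Omega_n$ with $\Delta(x,x')$ bounded. Then $N(x)$ and $N(x')$ are comparable. Normalize the polynomials at both points by the factor $\sqrt N/B$ belonging to $x$, which does not change their zeros. On compact sets both families of weights are $O(e^{-\rho_k(x)^2/8})$.

Along a subsequence, the kernel $[(x+y/\sqrt n)\cdot(x'+y'/\sqrt n)]^n$ converges locally uniformly. By Lemma \ref{lin}, the two rescaled maps then converge jointly to a Gaussian pair whose law does not depend on that of $c$. Each member of the pair is distributed as $\vec G$. As in the proof of Theorem \ref{main}, $\Cov(T(x),T(x'))$ converges to a limit which does not depend on the law of $c$.

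Thus, uniformly for bounded $\Delta$, this covariance differs by $o(1)$ from its value in the Gaussian ensemble. Estimates (\ref{outside}) and (\ref{c1}) hold for both ensembles. So the two values of $\Var Y_n$ differ by $o(1)$. By (\ref{Gvar}) and (\ref{avg}), $\Var Y_n\to v_{dp}$, which is the second claim.

{\it The central limit theorem.} By (\ref{outside}) and (\ref{c2}),
\begin{equation}\label{approx}
\limsup_{n\to\infty}\|Y_n-Y_{nr}\|_2\le Ce^{-\ka r^2}.
\end{equation}
Fix a large $r$, so that $\Var Y_{nr}$ is eventually bounded below. Partition $\RP^d$ into the Voronoi cells of a maximal $n^{-1/2}$-separated set. This writes $Y_{nr}$ as a sum of $J\asymp n^{d/2}$ centered variables with $L^3$ norms $O(J^{-1/2})$, and with a dependency graph of bounded degree. Such a sum, divided by its standard deviation, is asymptotically standard Gaussian \cite[Theorem 2.7]{CS}. Letting $r\to\infty$ in (\ref{approx}) finishes the proof. \qed

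\section{One Variable: Pointwise Limits and the Converse}\label{one}

Now let $d=1$ and $x=(\cos\theta,\sin\theta)$, with $0<|\theta|<\pi/2$ and with the frame $(-\sin\theta,\cos\theta)$. The coordinate $y$ corresponds to the angle $\theta+\arctan(y/\sqrt n)$. Condition (\ref{range}) means that
\[
M=\sqrt n\,|\sin2\theta|\to\infty,
\]
and in that case $N\asymp M$.

\begin{theo}\label{pointwise}
Assume {\rm(\ref{G})}, and assume that $|\f|^q$ is integrable for some $q$. Let $\theta=\theta_n$ be such that $M\to\infty$. Then, near any compact set of $m$-tuples of distinct points, $K^x_{nm}$ has for large $n$ a continuous density, given by the Kac--Rice formula. It converges to the density of $K_m$ uniformly on that set.
\end{theo}

\begin{rem}
The hypotheses hold for every bounded density with mean zero and finite variance. The theorem contains the convergence statement of \cite[Theorem 7.2]{BD2}, which assumes a power decay of $\f$, bounded derivatives of $\f$ of all orders, and a fixed $\theta$.
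\end{rem}

\begin{theo}\label{converse}
Let $d=1$, and let the law of $c$ be arbitrary. Suppose that {\rm(\ref{limit})} holds for all $m$ at one fixed $\theta\in(-\pi/2,0)$ and at one fixed $\theta\in(0,\pi/2)$. Then {\rm(\ref{G})} holds.
\end{theo}

Together with Theorem \ref{main}, this shows that (\ref{G}) is equivalent to universality of the correlations in the SO(2) ensemble.

Both proofs use an explicit form of the weights. Let $k\in\{0,\dots,n\}$ be the exponent of the second variable, and put
\[
u_k=\frac{k-n\sin^2\theta}{\sqrt n\,\sin2\theta}.
\]
These points have spacing $1/M$. With $z_0=1-y\tan\theta/\sqrt n$ and $z_1=1+y\cot\theta/\sqrt n$, we have
\begin{equation}\label{expo}
\begin{gathered}
\mu_k(y)=\mu_k(0)\,h(y)\,e^{2u_k\tau(y)},\\
h(y)=z_0^{n\cos^2\theta}z_1^{n\sin^2\theta},\qquad \tau(y)=\tfrac12\sqrt n\,\sin2\theta\,\ln(z_1/z_0).
\end{gathered}
\end{equation}
As $M\to\infty$, $h(y)\to e^{-y^2/2}$ and $\tau(y)\to y$, locally uniformly in $\C$.

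The sign of $\mu_k(0)$ is $(\sgn\theta)^k$. The numbers $\mu_k(0)^2/N$ are binomial probabilities. By the local de Moivre--Laplace theorem, $\max_j|\mu_j(0)|\asymp1$ and
\begin{equation}\label{beta}
\beta_k:=\frac{|\mu_k(0)|}{\max_j|\mu_j(0)|}=e^{-u_k^2}+o(1).
\end{equation}

\section{Proof of Theorem \ref{pointwise}}\label{pointproof}

Let $y=(y_1,\dots,y_m)$ range over a small neighborhood of a tuple of distinct real points. Put $\xi_i=F(y_i)$ and $\eta_i=F'(y_i)$. Then $(\xi,\eta)=B^{-1}\sum v_kc_k$, where $v_k\in\R^{2m}$ and $|v_k|\le Ce^{-\rho_k^2/4}$. Divide the indices $k$ into $m+2$ {\it classes} by their residue modulo $m+2$. As in \cite{BD2}, we start with a local limit theorem.

\begin{lem}\label{llt}
The vector $(\xi,\eta)$ has a jointly continuous density $D_n(\xi,\eta;y)$, which converges uniformly to the density of $(G(y_i),G'(y_i))_{i\le m}$. The contribution of any one class to $\xi$ has a density bounded by $C$.
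\end{lem}

\begin{proof}
By (\ref{expo}) and (\ref{beta}), for bounded $u_k$ the vector $v_k$ equals
\[
\big(e^{2u_ky_i-y_i^2/2},\ (2u_k-y_i)e^{2u_ky_i-y_i^2/2}\big)_{i\le m}+o(1),
\]
up to a scalar factor whose modulus is bounded above and below. These $2m$ components are linearly independent functions of $u_k$. Hence each class contains at least $\ka N$ disjoint sets $I$ of $2m$ indices for which the matrix $(v_k)_{k\in I}$ and its inverse are bounded.

Put $\Psi_I(\ga)=\prod_{k\in I}|\f(\ga\cdot v_k/B)|$. The characteristic function of the contribution of the class is bounded by $\prod_I\Psi_I$, and so is that of $(\xi,\eta)$. By (\ref{f2}), for a small constant $\ka_1$,
\[
\prod_I\Psi_I(\ga)\le Ce^{-\ka|\ga|},\qquad|\ga|\le\ka_1B .
\]
The function $\f$ is uniformly continuous and $|\f|^q$ is integrable. So $\f$ tends to zero at infinity, and $|\f|$ is bounded away from $1$ outside any neighborhood of $0$. Thus $\Psi_I\le1-\ka$ for $|\ga|\ge\ka_1B$. We may take $q$ to be an integer, and $\int\Psi_I^q\le CB^{2m}$. H\"older's inequality for $q$ of the factors gives
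\[
\int_{|\ga|\ge\ka_1B}\prod_I\Psi_I\,d\ga\le CB^{2m}e^{-\ka N}\to0 .
\]
The same inequality shows that, for fixed $n$, the integral over $|\ga|>t$ tends to zero as $t\to\infty$, uniformly in $y$. The first claim now follows from Lemma \ref{lin} and Fourier inversion. For the second, repeat the argument with the first $m$ components of $v_k$.
\end{proof}

The Kac--Rice integrand grows like $|\eta|^m$, which seems to require $m$ moments. We will show that $\eta$ can be large while $\xi$ is small essentially only if $m+1$ coefficients are large. The reason is the following inequality of Tur\'an's type.

\begin{lem}\label{turan}
Let $(\tau_1,\dots,\tau_m)$ range over a compact set of tuples of distinct real numbers. If $S(\tau)=\sum_{j\le m}A_je^{b_j\tau}$, with real $b_j$ and $|b_j|\le U$, then
\[
\max_i|S'(\tau_i)|\le Ce^{CU}\max_i|S(\tau_i)| .
\]
\end{lem}

\begin{proof}
We may assume the $b_j$ distinct. Let $S_j(\tau)$ be the divided difference of $b\mapsto e^{b\tau}$ at $b_1,\dots,b_j$. The $S_j$ span the same space as the exponentials, and $|S_j(\tau_i)|+|S_j'(\tau_i)|\le Ce^{CU}$. By the Harish-Chandra--Itzykson--Zuber formula \cite{IZ},
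\[
\det(S_j(\tau_i))=\frac{\det(e^{b_j\tau_i})}{\prod_{i<j}(b_j-b_i)}
=\frac{\prod_{i<j}(\tau_j-\tau_i)}{\prod_{j<m}j!}\int e^{\sum_{i,j}\tau_ib_j|W_{ij}|^2}dW,
\]
where $dW$ is the Haar probability measure on the unitary group. So the determinant is at least $\ka e^{-CU}$ in modulus, and Cramer's rule finishes the proof.
\end{proof}

\begin{lem}\label{tail}
For large $n$, all $t\ge C$ and all $|\xi|<1$,
\[
\int_{|\eta|>t}D_n(\xi,\eta;y)\,d\eta\le Ct^{-m-1}.
\]
\end{lem}

\begin{proof}
Let $r^2=8(m+1)\ln t$. Call $k$ {\it far} if $\rho_k>r$. Call any other index {\it large} if $|c_k|>t^{3/4}B$, and {\it small} otherwise. For each class consider three events.
\begin{enumerate}
\item[(i)] The far indices of the class contribute more than $1$ to $(\xi,\eta)$ in norm.
\item[(ii)] The small indices of the class contribute more than $t^{7/8}$ in norm.
\item[(iii)] There are at least $m+1$ large indices outside the class.
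\end{enumerate}

Each has probability at most $Ct^{-m-1}$. For (i) this follows from (\ref{sup}). In (ii) the summands are bounded by $Ct^{3/4}$. By (\ref{potter}) the variance of their sum is at most $CNt^{3/2}Q(t^{3/4}B)\le Ct^{3/8}$. Its mean is $O(1)$, because $\E c=0$ and $\E|c|\one_{|c|>B}\le CB/N$. Bernstein's inequality gives the bound $Ce^{-\ka t^{1/8}}$. For (iii), the expected number of large indices is at most $CNr^2Q(t^{3/4}B)\le Cr^2t^{-9/8}$, and the probability is at most the $(m+1)$st power of this number.

Suppose that none of these events occurs. Any $m+1$ indices miss some class, so at most $m$ indices are large. By (\ref{expo}) their contribution to $F$ is $h(y)S(\tau(y))$, where $S$ is an exponential sum with at most $m$ terms and exponents $2u_k$. The definition of $\rho_k$ gives $|u_k|\le\sqrt2\,r+r^2/M$. Since $M\to\infty$, the factor $e^{CU}$ in Lemma \ref{turan} is at most $Ct^{1/16}$. All other indices contribute $O(t^{7/8})$. So $|\xi|<1$ implies $|\eta|\le Ct^{15/16}\le t$.

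Each of the events (i)--(iii) is independent of all the coefficients in some class. By the second part of Lemma \ref{llt}, for every ball $E$ inside $\{|\xi|<1\}$,
\[
\Prob(\xi\in E,\ |\eta|>t)\le C\Vol(E)\,t^{-m-1}.
\]
Shrink $E$ to a point and apply Fatou's lemma.
\end{proof}

By Lemmas \ref{llt} and \ref{tail}, the function
\[
K_{nm}(y;\xi)=\int_{\R^m}|\eta_1\cdots\eta_m|\,D_n(\xi,\eta;y)\,d\eta
\]
is continuous for $|\xi|<1$, and the region $|\eta|>t$ contributes $O(1/t)$ to it. Hence $K_{nm}(y;0)$ converges uniformly to the Gaussian Kac--Rice integral, which is the density of $K_m$.

It remains to check that $K_{nm}(y;0)$ is the density of $K^x_{nm}$. For a test function $\chi$, the area formula gives
\[
\E\sum_{y:\,F(y_i)=\xi_i\ \forall i}\chi(y)=\int\chi(y)K_{nm}(y;\xi)\,dy
\]
for almost every $\xi$. The right side is continuous at $\xi=0$. So is the left side, because the sum has at most $n^m$ terms and, by Bulinskaya's lemma, the relevant zeros of $F$ are almost surely simple. The identity therefore holds at $\xi=0$. \qed

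\section{Proof of Theorem \ref{converse}}\label{convproof}

We work first at the negative value of $\theta$, where the alternating signs of the weights symmetrize the law of $c$. We show that this alone forces slow variation of $t^2Q(t)$. Clearly $\Prob(c=0)<1$, so $\Prob(f_n\equiv0)\to0$.

By (\ref{expo}), on bounded intervals the rescaled polynomial is a positive multiple of $X(\tau(y))$, where
\[
X(\tau)=\sum_k(-1)^kw_k(\tau)c_k,\qquad w_k(\tau)=\beta_ke^{2u_k\tau-\tau^2}.
\]
For bounded $u_k$ and $\tau$ we have $w_k(\tau)=g(u_k-\tau)+o(1)$, where $g(u)=e^{-u^2}$.

By Jensen's formula, the number of zeros of $G$ in an interval has a finite exponential moment. So the hypothesis and the method of moments imply that the zero process converges in law to $Z[G]$. The parity of the number of zeros between two points gives the sign of the product of the two values. Therefore
\begin{equation}\label{signs}
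\sgn(X(0)X(\tau))\to\sgn(G(0)G(\tau))
\end{equation}
in law, jointly for finitely many $\tau$. This is all that we will use.

\begin{lem}\label{concave}
For bounded $\tau,\tau'$, the sequence $w_k(\tau)$ is strictly log-concave, $w_k(\tau)\le Ce^{-\ka u_k^2}$, and for all $v>0$,
\begin{equation}\label{level}
\sum_{k:\,w_k(\tau')v\le1}\min(1,w_k(\tau)^2v^2)\le CM\min(1,v^2).
\end{equation}
\end{lem}

\begin{proof}
The second differences of $\ln w_k$ are those of $\frac12\ln\binom nk$, which are at most $-2/(n+2)\le-\ka/M^2$. Let $k_*$ maximize $w_k(\tau')$. Then $u_{k_*}=\tau'+o(1)$, and the maximum is $1+o(1)$. For $k_*\le l\le k$,
\[
w_k(\tau')\le w_l(\tau')\exp\big(-\ka(k-l)(k-k_*-1)/M^2\big),
\]
and a symmetric bound holds to the left of $k_*$. Taking $l=k_*$ gives the Gaussian bound, and with it (\ref{level}) for $v\le1$.

For $v>1$, let $l$ be the first index $l\ge k_*$ with $w_l(\tau')v\le1$, if there is one. We have $w_k(\tau)\le Ce^{C(k-k_*)/M}w_k(\tau')$. Hence $w_k(\tau)v\le Ce^{-(k-l)/M}$ once $k-l\ge C'M$, for a large constant $C'$. So the indices $k\ge k_*$ contribute at most $CM$. The others are treated in the same way.
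\end{proof}

The next lemma excludes very heavy and very irregular tails.

\begin{lem}\label{feller}
There is $\alpha\in(0,1)$ such that $Q(tb)\le Ct^{-\alpha}Q(b)$ for all $t,b\ge1$.
\end{lem}

\begin{proof}
For $j\ge1$ we have $Q(2jb)\le\Prob(|c|>jb)+Q(b)/4$. So it suffices to find $j$ such that $\Prob(|c|>jb)\le Q(b)/4$ for all large $b$, and then to iterate.

Suppose that there is no such $j$. As $j\to\infty$, we can then choose $b\to\infty$ and $n\to\infty$ so that
\[
\Prob(|c|>jb)>Q(b)/4,\qquad MQ(b)\sim(\ln j)^{-1/4}.
\]
By (\ref{beta}), we can take $b$, and hence $n$, so large that at least $M\sqrt{\ln j}$ indices have $\beta_k\ge1/j$. The function $\Lambda(a)=\sum_k\Prob(\beta_k|c|>a)$ then satisfies $\Lambda(b)\to\infty$. It decreases to zero as $a\to\infty$. Its jumps on $[b,\infty)$ are at most $2\Prob(|c|\ge b)=o(1)$, since $\beta_k$ takes no value more than twice. So there are levels $a\ge b$ with $\Lambda(a)\to1/2$. With probability at least $\Lambda(a)(1-\Lambda(a))\to1/4$, exactly one index has $w_k(0)|c_k|>a$.

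Fix $\tau$, and take expectations in (\ref{level}) with $v=|c|/a$. The right side becomes $CMQ(a)\to0$. Using the pairs $(\tau,0)$ and $(0,\tau)$, we see that the sets $\{k:w_k(\tau)|c_k|>a\}$ and $\{k:w_k(0)|c_k|>a\}$ coincide with probability tending to one. Using the pair $(\tau,\tau)$, we see that
\[
\frac1a\sum_k(-1)^kw_k(\tau)c_k\one_{w_k(\tau)|c_k|\le a}
\]
has variance tending to zero. The sequence $w_k(\tau)v\one_{w_k(\tau)v\le1}$ has maximum and total variation $O(\min(1,v))$. So the mean of this alternating sum is $O(\E\min(1,|c|/a))$, which also tends to zero.

Thus, with probability at least $1/4-o(1)$, one and the same term determines the signs of $X(0),X(r),X(2r),X(3r)$, and these signs agree. This holds for each fixed $r$. For $G$, the probability that the four signs agree tends to $1/8$ as $r\to\infty$. This contradicts (\ref{signs}).
\end{proof}

Suppose now that $t^2Q(t)$ is not slowly varying. Then $\E c^2=\infty$. The derivative of $\ln(t^2Q(t))$ with respect to $\ln t$ is $2\Prob(|c|>t)/Q(t)$. So there is a sequence $b\to\infty$ with $\Prob(|c|>b)\ge\ka Q(b)$. Choose $n$ so that $MQ(b)\to1$. The probability measures
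\[
\Pi_b(ds)=\frac{\min(1,s^2)}{Q(b)}\,\Prob(|c|/b\in ds)
\]
on $[0,\infty)$ satisfy $\Pi_b((t,\infty))\le Ct^{-\alpha}$, by Lemma \ref{feller}. Pass to a weak limit $\Pi$. It has positive mass on $[1,\infty)$. Let $\lcal$ be the two-sided symmetric L\'evy process with exponent
\[
\psi(t)=\int\frac{1-\cos ts}{\min(1,s^2)}\,\Pi(ds),
\]
where the integrand equals $t^2/2$ at $s=0$.

\begin{lem}\label{levy}
For each $r$, the pair $b^{-1}(X(0),X(r))$ converges in law to
\[
(Y_0,Y_r)=\Big(\int g(u)\,d\lcal(u),\ \int g(u-r)\,d\lcal(u)\Big).
\]
Moreover, $\int_{-1}^1\psi(tg(u))\,du\ge\ka|t|^\alpha$ for $|t|\ge1$.
\end{lem}

\begin{proof}
Fix $t_0,t_1$, and put $\om_k=t_0w_k(0)+t_1w_k(r)$ and $\om(u)=t_0g(u)+t_1g(u-r)$. The characteristic function of the pair is $\prod\zeta_k$, where $\zeta_k=\f((-1)^k\om_k/b)$. For any $A>0$,
\[
|1-\zeta_k|\le A|\om_k|/b+2\,\Prob(|c|>A)^{1/2}\,Q(b/|\om_k|)^{1/2}.
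\]
Lemmas \ref{concave} and \ref{feller} give $\sum Q(b/|\om_k|)\le C$. Also $M/b^2\to0$, because $\E c^2=\infty$. Hence $\sum|1-\zeta_k|^2\to0$, and it suffices to find the limit of $\sum(1-\zeta_k)$.

By Lemma \ref{concave}, $\sum_k\min(1,|\om_ks|)\le CM\ln(2+s)$. The function $\ln(2+s)$ is uniformly integrable for the measures $\Pi_b$. So the real part satisfies
\[
\operatorname{Re}\sum_k(1-\zeta_k)=Q(b)\int\frac{\sum_k(1-\cos\om_ks)}{\min(1,s^2)}\,\Pi_b(ds)\to\int\psi(\om(u))\,du,
\]
by convergence of Riemann sums, which is uniform for bounded $s$.

For the same reason, the values $|c|>Ab$ contribute to the imaginary part an amount which is uniformly small when $A$ is large. The sequence $\om_k$ is bounded and has bounded variation, so $|\sum(-1)^k\sin\om_ks|\le C|s|$. The remaining values of $c$ thus contribute $O(\E\min(A,|c|/b))$, which tends to zero. This proves the convergence.

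Finally, $\int_{-1}^1(1-\cos(zg(u)))\,du\ge\ka\min(1,z^2)$. For $t\ge1$, Lemma \ref{feller} then gives
\[
\int_{-1}^1\psi(tg(u))\,du\ge\ka\int\frac{\min(1,t^2s^2)}{\min(1,s^2)}\,\Pi(ds)=\ka\lim\frac{Q(b/t)}{Q(b)}\ge\ka t^\alpha.\qedhere
\]
\end{proof}

The characteristic function of $Y_0$ is $e^{-\Psi}$, where $\Psi(t)=\int\psi(tg(u))\,du$. It is positive and integrable. So $Y_0$ has a continuous density $D$, and $D(0)>0$. The variable $Y_r$ has the same law. From (\ref{signs}) and the arcsine formula for Gaussian pairs,
\begin{equation}\label{arcsin}
\E\sgn Y_0\sgn Y_r=\frac2\pi\arcsin e^{-r^2/2}\qquad\text{for all }r.
\end{equation}
The variance of $Y_0$ is
\[
\sigma^2=\int\max(1,s^2)\,\Pi(ds)\int g(u)^2du\in(0,\infty].
\]

\begin{lem}\label{decay}
$\displaystyle\liminf_{r\to\infty}\,e^{r^2/2}\,\E\sgn Y_0\sgn Y_r\ge4D(0)^2\sigma^2$.
\end{lem}

\begin{proof}
Fix $A>1$. Split $\lcal$ into independent symmetric parts corresponding to the restrictions of $\Pi$ to $[0,A]$ and $(A,\infty)$, and call the first part $\lcal_A$. For $J=[r/2-A,r/2+A]$, put
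\[
W_0=\int_Jg(u)\,d\lcal_A(u),\qquad W_r=\int_Jg(u-r)\,d\lcal_A(u).
\]
These variables are symmetric, with $L^4$ norms $O(e^{-(r/2-A)^2})$. They satisfy
\[
\E W_0W_r=\sigma_A^2e^{-r^2/2},\qquad \sigma_A^2=\int_{[0,A]}\max(1,s^2)\,\Pi(ds)\int_{-A}^Ag(u)^2du .
\]

The pair $(Y_0-W_0,Y_r-W_r)$ is independent of $(W_0,W_r)$. Its two entries have the same even density $D_r$. For large $r$ the interval $J$ misses $[-1,1]$. So Lemma \ref{levy} and dominated convergence of characteristic functions show that $D_r\to D$ uniformly.

Each of the two pairs is a limit of pairs of linear forms, with nonnegative coefficients, in independent variables. By Harris's inequality, bounded nondecreasing functions of its two entries have nonnegative covariance. Conditioning on $(W_0,W_r)$, we get
\[
\E\sgn Y_0\sgn Y_r\ge\E H(W_0)H(W_r),\qquad H(w)=2\int_0^wD_r(s)\,ds .
\]
Fix $0<a<D(0)$. There is $\delta>0$ such that $D_r\ge a$ on $[-\delta,\delta]$ for large $r$. Let $[w]=\max(-\delta,\min(\delta,w))$. Then $H(w)-2a[w]$ is odd and nondecreasing. A second use of Harris's inequality gives
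\[
\E H(W_0)H(W_r)\ge4a^2\,\E[W_0][W_r].
\]
Since $|w-[w]|\le w^2/\delta$, the last expectation equals
\[
\sigma_A^2e^{-r^2/2}+O(e^{-3(r/2-A)^2})=(\sigma_A^2+o(1))e^{-r^2/2}.
\]
Now let $a\to D(0)$ and $A\to\infty$.
\end{proof}

By (\ref{arcsin}) and Lemma \ref{decay}, $2\pi\sigma^2D(0)^2\le1$. In particular $\sigma$ is finite. But $\Pi$ is not concentrated at $0$, so $\Psi(t)<\sigma^2t^2/2$ for $t\ne0$. Therefore
\[
D(0)=\frac1{2\pi}\int e^{-\Psi(t)}dt>\frac1{\sqrt{2\pi\sigma^2}},
\]
a contradiction. We conclude that $t^2Q(t)$ is slowly varying. In particular $\E|c|<\infty$.

It remains to show that $\E c=0$, and here we use the positive value of $\theta$. If $c$ is a nonzero constant, there are no zeros near this point, which is impossible. Otherwise $c-\E c$ satisfies (\ref{G}). Define $B$ and $F$ for this centered law. The rescaled original polynomial is then
\[
F(y)+\frac{\E c}B\sum_k\mu_k(y).
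\]
For bounded real $y$ the weights are positive and bounded, so (\ref{cov}) gives $\sum\mu_k(y)\ge\ka N$. We have $N/B\to\infty$, while $F$ is tight by (\ref{sup}). If $\E c\ne0$, a fixed interval would thus contain no zeros with probability tending to one. This contradicts the convergence in law to $Z[G]$. \qed

\section{Conclusion}\label{conclusion}

For the SO(2) ensemble, the Gaussian correlations between real zeros arise exactly for the centered laws in the domain of attraction of the normal law. For these laws the correlations, the mean, the variance and the Gaussian fluctuations are universal in every dimension and codimension.

{\bf Complex coefficients.} Let $c$ be complex, and let $x^{(n)}$ be unit vectors in $\C^{d+1}$. Use the Hermitian orthogonal complement as the chart, and let $Z$ be the volume measure on the regular complex common zeros.

\begin{theo}\label{complex}
If $\E c=\E c^2=0$ and $\E|c|^2=1$, then Theorem \ref{main} holds for complex zeros, with $G$ defined by standard complex Gaussian coefficients.
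\end{theo}

\begin{proof}
Take $B=\sqrt N$. Lemma \ref{wt} involves only moduli and is unchanged. The variance bound and Lindeberg's theorem replace Lemma \ref{lin}, and give (\ref{sup}) and $\vec F\to\vec G$. In the proof of Lemma \ref{small}(a), replace (\ref{f2}) by the inequality $|\E e^{i\operatorname{Re}(sc)}|\le e^{-|s|^2/8}$, valid for small complex $s$. The proof of Proposition \ref{moments} uses nothing else about $c$. Conclude as in section \ref{corrproof}, with Crofton's formula for complex planes.
\end{proof}

{\bf What is not proved here.} We give no rate of convergence, whereas \cite{BD2} and \cite{TV} obtain rates under their stronger hypotheses. For this reason the central limit theorem is centered at the true mean. The converse and the pointwise theorem are proved only for $d=1$. We do not know whether universality for a single pair $(d,p)$ with $d\ge2$ forces (\ref{G}).

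\section{Appendix. Proof of Lemmas \ref{wt} and \ref{small}}

\begin{proof}[Proof of Lemma \ref{wt}]
Let $\pi_\la(j)=e^{-\la}\la^j/j!$. Since $\sum\la_i=n+|y|^2$, we have
\begin{equation}\label{poisson}
|\mu_k(y)|^2=\frac{Ne^{|y|^2}}{\pi_n(n)}\prod_{i=0}^d\pi_{\la_i}(k_i),\qquad \pi_n(n)\asymp n^{-1/2}.
\end{equation}

(a) Stirling's formula and the inequality $j\ln(j/\la)-j+\la\ge(\sqrt j-\sqrt\la)^2$ give
\[
\pi_\la(j)\le C(1+\sqrt j)^{-1}e^{-(\sqrt j-\sqrt\la)^2}.
\]
Also $1+\sqrt n|x_i|\le(1+\sqrt{k_i})(1+\rho_k)$, and the vectors $(\sqrt{\la_i})$ and $(\sqrt n|x_i|)$ are within $R$ of each other. Hence
\[
|\mu_k(y)|^2\le C(1+\rho_k)^{d+1}e^{-(\rho_k-R)_+^2}\le Ce^{-\rho_k^2/2}.
\]
If $\rho_k\le r$, then $k_i$ takes at most $C(1+\sqrt n|x_i|)(1+r)^2$ values. The entry of $k$ corresponding to the largest $|x_i|$ is determined by the others. This gives the counting bound.

(b) Order the coordinates so that $\la_0\ge\la_1\ge\cdots$. Then $\la_0\asymp n$ and $\la_1=\la(y)\ge1$. Put $k_i=\lfloor\la_i\rfloor$ for $i\ge1$, so that $k_0=\la_0+O(1)$. Let
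\[
v_j=-\ln|\mu_{(k_0-j,\,k_1+j,\,k_2,\dots,k_d)}(y)|,\qquad 0\le j\le\la_0/2 .
\]
By (\ref{poisson}) and Stirling's formula, $v_0=O(1)$. Moreover,
\[
2(v_{j+1}-v_j)=\ln\frac{k_1+j+1}{\la_1}+\ln\frac{\la_0}{k_0-j}.
\]
The first term lies between $\ln(1+j/\la_1)$ and $\ln(1+(j+1)/\la_1)$. The second lies between $-C/n$ and $C(j+1)/n$. Therefore
\[
v_j\ge\ka\min(j^2/\la_1,j)-C,\qquad v_j-v_{j-1}\le C\ln(1+j/\la_1).
\]
The first $j$ with $v_j\ge t$ thus satisfies $1\le j\le C(\sqrt{t\la_1}+t)$. This is within the allowed range, since $t\le\sqrt n$. It also gives $j/\la_1\le Ct/\sqrt{\la_1}$, so $v_j$ has the required size.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
By (\ref{cov}) and Lemma \ref{wt}(a), $\sum|\mu_k|^2\ge N$, $\sum|\mu_k|\le CN$ and $|\mu_k|\le C$. So at least $\ka N$ of the weights have modulus at least $\ka$. By (\ref{f2}), the characteristic function $\Phi$ of one of the variables $\operatorname{Re}F(y)$, $\operatorname{Im}F(y)$ satisfies
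\begin{equation}\label{Phi}
|\Phi(s)|\le Ce^{-\ka|s|},\qquad|s|\le\ka_1B .
\end{equation}
For real $y$ we take the real part. Esseen's inequality \cite{Pe} gives
\begin{equation}\label{esseen}
\Prob(|F(y)|\le\ep)\le C\ep\int_{|s|\le1/\ep}|\Phi(s)|\,ds .
\end{equation}

(b) Since $N\le C(1+\sqrt{\la(y)})^d$, we have $\sqrt{\la(y)}\ge\ka n^{1/(8d)}$. Let $\ka_1B\le|s|\le n^A$, and put $t=\ln(|s|/B)+C_1$, where $C_1$ is a large constant. By Lemma \ref{wt}(b), at least $\ka n^{1/(8d)}/\ln n$ indices have $-\ln|\mu_k|\in[t,t+1]$. For these indices $|s\mu_k|/B\in[e^{-C_1-1},e^{-C_1}]$, and so $|\f(s\mu_k/B)|\le1-\ka$ by (\ref{potter}). Thus $|\Phi(s)|$ is smaller than any power of $n$ in this range. Together with (\ref{Phi}), this bounds the integral in (\ref{esseen}).

(a) We may assume $t$ large. By (\ref{Phi}) and (\ref{esseen}), $\Prob(|F(y)|\le\ep)\le C(\ep+1/B)$ for all $\ep>0$. This suffices if $B\ge e^{t/2}$. Otherwise the event in question implies $|\sum\mu_kc_k|\le e^{-t/2}$, and we use a lacunary subsequence, as in \cite{TV}.

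Write $c_k=\frac12(c_k'+c_k'')+\epsilon_k\Delta_k$, where $\Delta_k=\frac12(c_k'-c_k'')$. Here $c_k',c_k''$ are independent copies of $c$, and the $\epsilon_k$ are independent random signs. Choose $\delta>0$ with $\Prob(\delta\le|\Delta_k|\le1/\delta)\ge\delta$.

Apply Lemma \ref{wt}(b) at levels spaced by $C\ln t$. It gives at least $\sqrt t$ indices with $|\mu_k|\ge e^{-t/4}$ whose successive moduli decrease by a factor at least $1+2\delta^{-2}$. Let $I$ be the set of those among them with $\delta\le|\Delta_k|\le1/\delta$. Condition on everything except the signs $\epsilon_k$, $k\in I$. Two different choices of these signs give values of $\sum\mu_kc_k$ at distance at least $\delta e^{-t/4}>2e^{-t/2}$. So at most one choice is admissible, and the probability is at most $\E2^{-|I|}\le(1-\delta/2)^{\sqrt t}$.
\end{proof}

\end{document}
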